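\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{mathptmx,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{question}[equation]{Question}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{define}[equation]{Definition}
\newtheorem{problem}[equation]{Problem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\SH}{\mathbb{SH}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\bF}{\overline{\mathcal{F}}}
\newcommand{\bh}{\overline{\mathfrak{h}}}
\newcommand{\bchi}{\overline{\chi}}
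\newcommand{\bw}{\overline{w}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pr}{\mathrm{pr}}

\title[The Seiberg--Witten identity and lattice homology]{The Seiberg--Witten invariant conjecture at the level of lattice homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A normal surface singularity with rational homology sphere link has a topological and an analytic lattice homology, connected by a natural morphism. Their Euler characteristics are the normalized Seiberg--Witten invariant and the geometric genus. These two numbers are known to agree for splice quotients, for suspensions of irreducible plane curves and for Newton nondegenerate hypersurfaces. We show that in each of these three classes the two modules can nevertheless be non-isomorphic.

For the germs $z^a=g(x,y)$ with $g$ Newton nondegenerate we find the exact threshold. If $a=2$, then the morphism is always an isomorphism, with no restriction on the number of nodes. For every $a\geq 3$ there is a counterexample, which is a splice quotient as well. We also construct double points with integral homology sphere link for which the minimal weights of the two theories are arbitrarily far apart.
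\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The Seiberg--Witten invariant conjecture}\,

Let $(X,o)$ be a complex normal surface singularity whose link is a rational homology sphere. A central problem of the theory is to decide when the link determines the geometric genus $p_g$. N\'emethi and Nicolaescu \cite{NN1} proposed a formula for it, which extends the Casson invariant conjecture of Neumann and Wahl \cite{NW1}:
\begin{equation}\label{eq:SW}
p_g=\mathfrak{sw}_{can}-(Z_K^2+|\mathcal V|)/8.
\end{equation}
Here $\mathfrak{sw}_{can}$ is the Seiberg--Witten invariant of the canonical spin$^c$-structure of the link, while $Z_K$ and $\mathcal V$ are the anticanonical cycle and the vertex set of a good resolution.

The formula fails for certain superisolated hypersurfaces \cite{LMN}. However, it is a theorem for three large classes, whose graphs may have any number of nodes:
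\begin{itemize}
\item the suspensions $z^a=g(x,y)$ with $g$ irreducible \cite{NW1,NN3};
\item the splice quotients \cite{NO};
\item the hypersurfaces with Newton nondegenerate principal part \cite{Sig}.
\end{itemize}

\subsection{The categorified identity}\,

Both sides of \eqref{eq:SW} are Euler characteristics of bigraded $\Z[U]$-modules. The right hand side belongs to N\'emethi's topological lattice homology $\bH_{top,*}$ \cite{Nlat,NJEMS}, which computes the Heegaard Floer homology of the link by a theorem of Zemke \cite{Zem}. The left hand side belongs to the analytic lattice homology $\bH_{an,*}$. \'Agoston and N\'emethi \cite{AN} introduced it as the analytic member of a `pair' of invariants, which should coincide for sufficiently nice analytic structures. They also constructed a natural morphism
\[
\fH_*:\bH_{top,*}(X,o)\longrightarrow \bH_{an,*}(X,o).
\]
This leads to the following problem.

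\begin{question}\label{q:main}
Does \eqref{eq:SW} lift to the modules? That is, is $\fH_*$ an isomorphism for the three classes listed above?
\end{question}

By \cite[Example 11.9.29]{NBook}, $\fH_*$ is an isomorphism for rational, Gorenstein elliptic and weighted homogeneous germs, for superisolated germs coming from rational unicuspidal curves, and for those splice quotients whose graph is almost rational. It is not an isomorphism for a certain superisolated germ with two cusps \cite[Example 11.9.49]{NBook}, but there \eqref{eq:SW} itself fails. See \cite[subsection 11.5]{NS} for a recent summary. As far as we know, Question \ref{q:main} has remained open in all three classes.

We answer it in the negative in each of them. We also single out a family with arbitrarily many nodes for which the answer is positive.

\subsection{Newton nondegenerate suspensions}\,

For $z^a=g(x,y)$ with $g$ Newton nondegenerate, the answer depends on the exponent.

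\begin{theorem}[= Theorem \ref{th:double}]\label{th:A}
Let $g$ be convenient and Newton nondegenerate, and assume that the link of $X=\{z^2=g(x,y)\}$ is a rational homology sphere. Then $\fH_*$ is an isomorphism.
\end{theorem}

Consequently, $\bH_{top,*}$ of the double branched cover of the link of $g$ depends only on which points with positive even coordinates lie below the Newton polygon of $g$. The higher lattice homology need not vanish in this family, see Example \ref{ex:H1}.

\begin{theorem}[= Theorem \ref{th:triple}]\label{th:B}
For every $a\geq 3$ the singularity
\[
z^a=y^{7a-1}+x^{4a-1}y^{3a}+x^{10a-1}
\]
is a Newton nondegenerate splice quotient with rational homology sphere link. Its morphism $\fH_0$ is not surjective, and $\bH_{top,0}$ and $\bH_{an,0}$ are not even abstractly isomorphic as graded $\Z[U]$-modules.
\end{theorem}

\subsection{Integral homology sphere links}\,

The simplest invariant of a lattice homology module is the minimum of its weight function. On the topological side this is $\min\chi$, the normalized $d$-invariant of the link. Without Newton nondegeneracy even this number can differ in the two theories. This happens already for double points, in the setting of the original theorem of Neumann and Wahl.

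\begin{theorem}[= Theorem \ref{th:ZHS}]\label{th:C}
Let $k\geq1$ and $p=2k+1$. The singularity
\[
z^2=(y^p-x^{2p+1})^3+x^{12p+22}y
\]
is the suspension of an irreducible curve, it is of splice type, and its link is an integral homology sphere. Its minimal weights are
\[
\min\chi=-3k(3k+1)/2\qquad\text{and}\qquad \min w_{an}=-k(5k+2).
\]
In particular, $\min\chi-\min w_{an}=k(k+1)/2$ is positive and unbounded.
\end{theorem}

Thus \eqref{eq:SW} does not come from an isomorphism of these modules in any of the three classes. Moreover, in the cohomological convention of \cite{AN}, the morphism $\bH^0_{an}\to\bH^0_{top}$ need not be injective.

\subsection{Structure of the article}\,

Section \ref{s:prel} fixes the notation and states two results which we use throughout: the Reduction Theorem of L\'aszl\'o and N\'emethi \cite{LN}, and the Independence Theorem of N\'emethi and Schefler \cite{NS}. It also contains an obstruction to the existence of an abstract isomorphism. In section \ref{s:susp} we express both weight functions of a Newton nondegenerate suspension on a toric modification of the plane. Theorems \ref{th:A}, \ref{th:B} and \ref{th:C} are proved in sections \ref{s:double}, \ref{s:triple} and \ref{s:ZHS}, respectively. We end with some open problems.

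\section{The two lattice homologies}\label{s:prel}

\subsection{Sublevel complexes}\,

We decompose $\R^r$ into the unit cubes of $\Z^r$, and denote the standard basis by $e_1,\ldots,e_r$. For $\omega:\Z^r\to\Z$ let $S_n(\omega)$ be the union of those closed cubes on whose vertices $\omega\leq n$. We write $S_n^+(\omega)$ for its part in $(\R_{\geq0})^r$; for this $\omega$ needs to be defined only on $(\Z_{\geq0})^r$. A map is an \emph{equivalence} if it induces an isomorphism in integral homology.

We will use the following standard retraction, cf.\ \cite{Nlat}.

\begin{lemma}\label{lem:retract}
Let $Q$ be a possibly unbounded lattice rectangle, and let $Q'$ be obtained by moving one of its facets inwards by a vector $\pm e_j$. If this translation does not increase $\omega$ at any lattice point of the facet, then $S_n(\omega)\cap Q$ deformation retracts onto $S_n(\omega)\cap Q'$.
\end{lemma}

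\begin{proof}
If a cube of the facet lies in $S_n(\omega)$, then so does the cube which it sweeps out during the translation. Push along these cubes.
\end{proof}

\subsection{The comparison morphism \cite{Nlat,AN}}\,

Let $(X,o)$ be a Gorenstein normal surface singularity with rational homology sphere link. Fix a good resolution $\tX$ with exceptional curves $\{E_v\}_{v\in\mathcal V}$. They are rational, and they form a basis of the lattice $L$ of cycles. Let $-Z_K$ be the divisor of the Gorenstein form. For $l\in L$ put
\[
\cF(l)=\{f\in\cO_{X,o}:\mathrm{ord}_{E_v}f\geq l_v\ \text{for all }v\},\qquad \hh(l)=\dim\cO_{X,o}/\cF(l).
\]
Then $p_g=\hh(Z_K)$. The two weight functions on $L_{\geq0}$ are
\begin{equation}\label{eq:weights}
\begin{split}
\chi(l)&=h^0(\cO_l)-h^1(\cO_l)=-(l,l-Z_K)/2,\\
w_{an}(l)&=\hh(l)-h^1(\cO_l)=\hh(l)+\hh(Z_K-l)-p_g .
\end{split}
\end{equation}
The last identity comes from Serre duality and Grauert--Riemenschneider vanishing. One sets
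\[
\bH_{top,*}=\oplus_n H_*(S_n^+(\chi),\Z),\qquad \bH_{an,*}=\oplus_n H_*(S_n^+(w_{an}),\Z).
\]
The $n$-th summand has degree $-2n$, and $U$ is induced by $S_n^+\subset S_{n+1}^+$. Both modules are independent of the resolution and finitely generated over $\Z[U]$. Since $w_{an}\leq\chi$, we have $S^+_n(\chi)\subset S_n^+(w_{an})$. These inclusions induce $\fH_*$.

\subsection{The Reduction Theorem and the Independence Theorem}\,

Let $\overline{\mathcal V}\subset\mathcal V$ be a set of $r$ vertices such that all the other vertices have valency $\leq2$ and self-intersection $\leq-2$. It is a set of bad vertices in the sense of \cite{LN}. Let $\pr:L\to\Z^r$ be the corresponding projection. For $\ell\in(\Z_{\geq0})^r$ there is a smallest cycle $x(\ell)$ with $\pr\,x(\ell)=\ell$ and $(x(\ell),E_v)\leq0$ for all $v\notin\overline{\mathcal V}$. It is effective. Put $\bchi(\ell)=\chi(x(\ell))$.

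\begin{theorem}[Reduction Theorem {\cite[sections 3 and 4]{LN}}]\label{th:red}
One has $\chi\geq\bchi\circ\pr$ on $L_{\geq0}$, and $\pr:S_n^+(\chi)\to S_n^+(\bchi)$ is an equivalence for every $n$.
\end{theorem}

Next, let $v_1,\ldots,v_r$ be discrete valuations of a local analytic algebra $\cO$. Assume that the ideals $I(\ell)=\{f:v_j(f)\geq\ell_j\ \text{for all }j\}$ have finite codimension. Fix $c\in\Z^r$ and put
\begin{equation}\label{eq:symweight}
\omega(\ell)=\dim\cO/I(\ell)+\dim\cO/I(c-\ell)-\dim\cO/I(c).
\end{equation}
The \emph{Combinatorial Duality Property} (CDP) requires that for all $\ell$ and $j$ either $I(\ell+e_j)=I(\ell)$ or $I(c-\ell-e_j)=I(c-\ell)$. It holds as soon as $I(c-e_j)=I(c)$ for every $j$. Indeed, the product of two elements violating it would lie in $I(c-e_j)\setminus I(c)$.

\begin{theorem}[Independence Theorem {\cite[subsections 4.3, 4.8 and 8.3]{NS}}]\label{th:indep}
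If the CDP holds, then the bigraded $\Z[U]$-module $\oplus_nH_*(S_n(\omega),\Z)$ depends only on the Artin algebra $\cO/I(c)$. It is denoted by $\SH_*(\cO/I(c))$. For $(X,o)$ as above, $\bH_{an,*}\cong\SH_*(\cO_{X,o}/\cF(Z_K))$.
\end{theorem}

\subsection{Basins}\,

\begin{define}
A \emph{basin of level $n$} of $\omega$ is a connected component of $S_n^+(\omega)$ which does not meet $S_{n-1}^+(\omega)$.
\end{define}

All the vertices of such a basin have weight $n$, hence distinct basins are disjoint. The basins form a homogeneous $\Z$-basis of $\bH_0/U\bH_0$.

\begin{proposition}\label{prop:basin}
Assume that $w_{an}$ has a basin of level $n$ on whose vertices $\chi>n$. Then $\fH_0$ is not surjective, and $\bH_{top,0}\not\cong\bH_{an,0}$ as graded $\Z[U]$-modules.
\end{proposition}

\begin{proof}
The basin does not meet $S_n^+(\chi)$, which gives the first claim.

For the second one, fix $l\geq0$ and $v\in\mathcal V$, and let $h^i=h^i(\cO_{E_v}(-l))$. When we pass from $l$ to $l+E_v$, the function $\hh$ grows by a number in $[0,h^0]$, the function $h^1(\cO_l)$ grows by a number in $[0,h^1]$, and $\chi$ changes by $h^0-h^1$. As $E_v\cong\mathbb P^1$, one of $h^0$ and $h^1$ is zero. Hence, if $w_{an}$ strictly increases along an edge, traversed in either direction, then so does $\chi$.

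Let $B$ be any basin of $w_{an}$. Then $w_{an}$, and so $\chi$, strictly increases along every edge leaving $B$. Therefore a vertex where $\chi|_B$ is minimal lies in a basin of $\chi$ contained in $B$. This gives an injection from the basins of $w_{an}$ to those of $\chi$. It never decreases the level, and it increases the level of the given basin. Both sets are finite, so either their cardinalities or the sums of their levels differ. Both numbers are invariants of the graded module $\bH_0$.
\end{proof}

\section{The weight functions of Newton nondegenerate suspensions}\label{s:susp}

In this section $g\in\C\{x,y\}$ is a singular germ which is convenient and Newton nondegenerate. That is, its Newton polygon meets both axes, and the polynomial supported on any edge has no critical point in $(\C^*)^2$.

\subsection{The combinatorics of the Newton polygon}\,

Let $\nu_1,\ldots,\nu_r\in(\Z_{>0})^2$ be the primitive normal vectors of the edges, ordered from $\nu_0=(1,0)$ to $\nu_{r+1}=(0,1)$. We regard them as linear forms on the exponents, and also as monomial valuations. Put $m_j=\nu_j(g)$ and $\rho_j=\nu_j(xy)$ for $0\leq j\leq r+1$.

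We embed $\Z^r$ in $\R^{r+2}$ by setting $s_0=s_{r+1}=0$; for example, $m\in\Z^r$. In contrast, the two extreme entries of $\rho$ and of $\one=(1,\ldots,1)\in\R^{r+2}$ equal $1$. The formula $s^*=\one-\rho-s$ defines an involution of $\Z^r$.

Fix $1\leq j\leq r$. Complete $\nu_j$ to a $\Z$-basis $(\xi,\nu_j)$ of the integral linear forms, such that
\[
\nu_{j-1}=D^-\xi+\alpha\nu_j,\qquad \nu_{j+1}=-D^+\xi+\beta\nu_j,\qquad D^\pm\in\Z_{>0}.
\]
Let $b\in\R^{r+2}$. On the line $\nu_j=b_j$ the two conditions $\nu_{j\pm1}\geq b_{j\pm1}$ read as $\xi^-(b)\leq\xi\leq\xi^+(b)$, where
\[
\xi^-(b)=(b_{j-1}-\alpha b_j)/D^-,\qquad \xi^+(b)=(\beta b_j-b_{j+1})/D^+ .
\]
For $b\in\R^{r+2}$ and $s\in\Z^r$ define
\[
\lambda_j(b)=\xi^+(b)-\xi^-(b),\qquad N_j(s)=\lfloor\xi^+(s)\rfloor-\lceil\xi^-(s)\rceil+1.
\]
Thus $N_j(s)$ is the number of lattice points of the line $\nu_j=s_j$ satisfying both conditions, minus the number of those violating both. The function $\lambda_j$ is linear, $\lambda_j(\rho)=0$, and $\lambda_j(m)\geq1$ is the lattice length of the $j$-th edge. Both $\lambda_j$ and $N_j$ are non-increasing in every coordinate other than the $j$-th.

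\begin{lemma}\label{lem:N}
Let $s,t\in\Z^r$.

(a) $N_j(s+t)\geq N_j(s)+N_j(t)-1$.

(b) $N_j(s)\leq\lambda_j(s)+1$ and $N_j(s-e_j)\geq\lambda_j(s-\one)-1$.

(c) $N_j(s^*-e_j)=-N_j(s)$.

(d) Let $b\in\R^{r+2}$ satisfy $M:=\max_{1\leq j\leq r}b_j/\rho_j>\max\{b_0,b_{r+1}\}$. Then $\lambda_j(b)>0$ for some $j$ with $b_j/\rho_j=M$.
\end{lemma}

\begin{proof}
Part (a) and the first half of (b) are clear. Since $\xi^\pm$ takes values in $\Z/D^\pm$ on $\Z^r$, rounding loses at most $1-1/D^\pm$. Hence
\[
N_j(s-e_j)\geq\lambda_j(s-e_j)+1/D^-+1/D^+-1=\lambda_j(s-\one)-1.
\]
For (c), the map $\mathbf p\mapsto-\mathbf p-(1,1)$ sends the line $\nu_j=s_j$ to the line $\nu_j=s_j^*-1$, and turns $\nu_i\geq s_i$ into $\nu_i<s_i^*$. For (d), take the smallest $j$ attaining the maximum. Then $b-M\rho$ is nonpositive, zero at $j$ and negative at $j-1$. So $\lambda_j(b)=\lambda_j(b-M\rho)>0$.
\end{proof}

\subsection{Two functions on the toric modification}\,

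Let $Y\to(\C^2,0)$ be the toric modification with rays $\nu_0,\ldots,\nu_{r+1}$, and let $E_1,\ldots,E_r$ be its exceptional curves. We identify $s\in\Z^r$ with the Weil divisor $\sum s_jE_j$, and put
\[
h(s)=\#\{\mathbf p\in(\Z_{\geq0})^2:\nu_j(\mathbf p)<s_j\text{ for some }j\},\qquad \phi(s)=h(s)+h^1(Y,\cO_Y(-s)).
\]
The function $h$ is the codimension of the monomial ideal $H^0(\cO_Y(-s))$. It is increasing, and it tends to infinity with any single coordinate.

\begin{lemma}\label{lem:phi}
(a) $\phi(s+e_j)-\phi(s)=N_j(s)$ and $\phi(s^*)=\phi(s)$.

(b) If $N_j(s)\geq1$ for every $j$, then $\phi(s)=h(s)$.

(c) Let $s,t\in\Z^r$. The $n$-sublevel complex of $\phi(s')+\phi(t')$ in the quadrant $\{s'\geq s,\ t'\geq t\}\subset\R^{2r}$ is contractible if $n\geq h(s)+h(t)$, and it is empty otherwise.
\end{lemma}

\begin{proof}
(a) The quotient $\cO_Y(-s)/\cO_Y(-s-e_j)$ is a line bundle on $E_j\cong\mathbb P^1$. On the two toric charts it is spanned by the monomials of the line $\nu_j=s_j$ with $\xi\geq\xi^-(s)$ and with $\xi\leq\xi^+(s)$, respectively. So its degree is $N_j(s)-1$, and the long exact sequence gives the first formula. By Lemma \ref{lem:N}(c) the difference $\phi(s^*)-\phi(s)$ is constant. It changes sign under the involution, hence it is zero.

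(b) Let $s'\geq s$, $s'\neq s$. Lemma \ref{lem:N}(d), applied to $s'-s-\one$, gives an index $j$ with $s'_j>s_j$ and $\lambda_j(s'-s-\one)>0$. By parts (b) and (a) of that lemma, $N_j(s'-s-e_j)\geq0$ and
\begin{equation}\label{eq:descend}
N_j(s'-e_j)\geq0 .
\end{equation}
Hence $H^1(\cO_Y(-s'))\to H^1(\cO_Y(-s'+e_j))$ is onto. Now start from a large multiple $s'$ of $m$. Then $H^1(\cO_Y(-s'))=0$, since $\cO_Y(-m)$ is relatively ample. Descending step by step to $s$, we get $H^1(\cO_Y(-s))=0$.

(c) We run a computation sequence in the sense of Laufer \cite{Lau}. If $N_j(s)\leq0$ for some $j$, then we replace $s$ by $s+e_j$. Since $N_j\leq0$ on the whole facet $s'_j=s_j$, Lemma \ref{lem:retract} applies. The monomial ideal does not change, so $h(s)$ is preserved, and $s$ stays below the value vector of any monomial of this ideal. Thus the process stops. Doing the same with $t$, we may assume that both $s$ and $t$ satisfy the hypothesis of (b).

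As $\phi\geq h$, the sublevel complex lies in a finite rectangle $[s,s']\times[t,t']$. If $s'\neq s$, choose $j$ as in \eqref{eq:descend}. That inequality persists when the other coordinates are lowered. So Lemma \ref{lem:retract} allows us to replace $s'$ by $s'-e_j$. The same applies to $t'$. In the end the rectangle is the point $(s,t)$, whose weight is $h(s)+h(t)$ by (b).
\end{proof}

\subsection{The cyclic cover}\label{ss:cover}\,

Let $X=\{z^a=g\}$, where $a\geq2$. Its link is a rational homology sphere if and only if
\begin{equation}\label{eq:QHS}
\text{the Newton boundary of $z^a-g$ contains no point of $(\Z_{>0})^3$,}
\end{equation}
see \cite{Sai,BN}. We assume this from now on.

Let $\pi:X'\to Y$ be the normalized pullback of $X\to\C^2$. The strict transform of $g$ avoids the torus fixed points, and it meets each $E_j$ transversally, in at least one point. So $F_j=\pi^{-1}(E_j)$ is irreducible. With $d_j=\gcd(a,m_j)$, its valuation $v_j$ satisfies
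\[
v_j=a\nu_j/d_j\ \text{ on }\C\{x,y\},\qquad v_j(z)=m_j/d_j .
\]

In suitable local toric coordinates on $Y$, the function $g$ is a monomial times a unit. Hence $X'$ has only cyclic quotient singularities, at which the $F_j$ are toric boundary curves. Their minimal resolution $\psi:\tX\to X'$ is a good resolution of $X$. Theorem \ref{th:red} applies to it with $\overline{\mathcal V}=\{F_1,\ldots,F_r\}$.

Since $F_j$ is invariant under the covering group, we have the usual eigensheaf decomposition (cf.\ \cite{EV}): for $\ell\in\Z^r$,
\begin{equation}\label{eq:eigen}
\pi_*\cO_{X'}(-\ell)=\bigoplus_{i=0}^{a-1}z^i\,\cO_Y(-s^i(\ell)),\qquad s^i(\ell)_j=\Big\lceil\frac{d_j\ell_j-im_j}{a}\Big\rceil .
\end{equation}
In particular, the ideal $\bF(\ell)=\{f\in\cO_{X,o}:v_j(f)\geq\ell_j\ \text{for all }j\}$ has codimension
\[
\bh(\ell)=\textstyle\sum_ih(s^i(\ell)).
\]

The form $dx\wedge dy/xy$ has a simple pole along $F_j$, and the Gorenstein form is $dx\wedge dy/z^{a-1}$. So $c:=\pr\,Z_K$ is given by
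\[
c_j=1+\big((a-1)m_j-a\rho_j\big)/d_j .
\]
Since $d_j$ divides both $a$ and $d_j\ell_j-im_j$, substitution gives
\begin{equation}\label{eq:dual}
s^{a-1-i}(c-\ell)=s^i(\ell)^* .
\end{equation}
Finally, put $\bw(\ell)=\bh(\ell)+\bh(c-\ell)-p_g$.

\begin{proposition}\label{prop:weights}
(a) $\cF(Z_K)=\bF(c)=\bF(c-e_j)$ for every $j$.

(b) $\bchi(\ell)=\sum_{i}\phi(s^i(\ell))-p_g$ for $\ell\geq0$.

(c) $w_{an}\geq\bw\circ\pr$ on $L_{\geq0}$. If $\ell=(v_j(f))_j$ for some $f\in\cO_{X,o}$, then equality holds for some $l\in L_{\geq0}$ with $\pr\,l=\ell$.
\end{proposition}

\begin{proof}
(a) The singularities of $X'$ are rational, so a $2$-form without poles along the $F_j$ is holomorphic on $\tX$. This is the first identity. If the second one failed, then by \eqref{eq:eigen} some monomial $x^\alpha y^\beta z^i$ would lie in $\bF(c-e_j)\setminus\bF(c)$. Its product with $xyz$ would have $v_j=am_j/d_j$, and $v_{j'}>am_{j'}/d_{j'}$ for $j'\neq j$. The exponent of this product contradicts \eqref{eq:QHS}.

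(b) For $l\geq0$ the exact sequence defining $\cO_l$ gives $\chi(l)=\hh(l)+h^1(\cO_{\tX}(-l))-p_g$. Take $l=x(\ell)$. Its minimality gives $\psi_*\cO_{\tX}(-l)=\cO_{X'}(-\ell)$. Also $R^1\psi_*\cO_{\tX}(-l)=0$, since $-l$ is $\psi$-nef and the singularities are rational \cite[Theorem 12.1]{Lip}. Now apply \eqref{eq:eigen}.

(c) The inequality follows from \eqref{eq:weights}, as $\cF(l)\subset\bF(\pr\,l)$ for every $l\in L$. For the second claim let $l_v$ be the minimum of $\mathrm{ord}_{E_v}$ on $\bF(\ell)$. Then $\pr\,l=\ell$ and $\cF(l)=\bF(\ell)$. By (a), $\bF(\ell)\cdot\bF(c-\ell)\subset\cF(Z_K)$. Hence $\bF(c-\ell)=\cF(Z_K-l)$ too.
\end{proof}

\section{Double points}\label{s:double}

\subsection{The statement}\,

We keep the notation and assumptions of section \ref{s:susp}, with $a=2$. We call an index $j$ \emph{odd} or \emph{even} according to the parity of $m_j$. Define $C\in\Z^r$ by
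\[
C_j=\lfloor m_j/2\rfloor+1-\rho_j ,
\]
and let $J=H^0(\cO_Y(-C))\subset\C\{x,y\}$. This ideal is generated by those $x^\alpha y^\beta$ for which $(2\alpha+2,2\beta+2)$ lies strictly above the Newton polygon.

\begin{theorem}\label{th:double}
The morphism $\fH_*$ is an isomorphism, and both $\bH_{top,*}$ and $\bH_{an,*}$ are isomorphic to $\SH_*(\C\{x,y\}/J)$.
\end{theorem}

Put $s(\ell)=s^0(\ell)$ and $t(\ell)=s^0(c-\ell)$. Explicitly,
\begin{equation}\label{eq:st}
(s(\ell)_j,t(\ell)_j)=\begin{cases}(\lceil\ell_j/2\rceil,\ C_j-\lfloor\ell_j/2\rfloor)&\text{if $j$ is odd,}\\ (\ell_j,\ C_j-\ell_j)&\text{if $j$ is even.}\end{cases}
\end{equation}
Consider the following two functions on $\Z^r\times\Z^r$:
\[
\Phi(s,t)=\phi(s)+\phi(t)-p_g,\qquad \Psi(s,t)=h(s)+h(t)-p_g .
\]
Proposition \ref{prop:weights}(b), identity \eqref{eq:dual} and Lemma \ref{lem:phi}(a) give $\bchi(\ell)=\Phi(s(\ell),t(\ell))$ for $\ell\geq0$. We extend $\bchi$ to $\Z^r$ by this formula, so the expression in Proposition \ref{prop:weights}(b) holds for all $\ell$. We also put $w'(\ell)=\Psi(s(\ell),t(\ell))$. Clearly $w'\leq\bchi$ and $w'\leq\bw$.

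The main step of the proof is the next statement.

\begin{proposition}\label{prop:main}
The inclusion $S_n^+(\bchi)\subset S_n(w')$ is an equivalence for every $n$.
\end{proposition}

To prove it we let $s$ and $t$ vary independently in the region $s+t\geq C$. This region is a union of quadrants, on which $\Phi$ and $\Psi$ can be compared by Lemma \ref{lem:phi}(c). We then collapse it back to the image of \eqref{eq:st}.

\subsection{Inequalities for the increments}\,

Write $e=e_1+\cdots+e_r\in\Z^r$ and $\partial_j\omega(s)=\omega(s)-\omega(s-e_j)$.

\begin{lemma}\label{lem:incr}
Let $\omega$ be $h$ or $\phi$.

(a) For every $u\in\Z^r$ with $u\geq e$ and $u\neq e$ there is an index $j$ with $u_j\geq2$ such that
\begin{equation}\label{eq:incr}
\partial_j\omega(s)+\partial_j\omega(t)\geq-1\quad\text{whenever }\ s+t\leq C+u\ \text{ and }\ s_j+t_j=C_j+u_j .
\end{equation}

(b) If $j$ is even, then \eqref{eq:incr} holds for $u=e$.

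(c) If $j$ is even, $s+t\geq C$ and $s_j+t_j=C_j+1$, then $\partial_j\omega(s)$ and $\partial_j\omega(t)$ are not both positive.
\end{lemma}

\begin{proof}
For $\omega=h$ parts (a) and (b) are trivial, so let $\omega=\phi$. Define $\theta\in\R^{r+2}$ by $\theta_j=1/2$ for $j$ odd, and $\theta_j=0$ otherwise. Then $C=m/2+\one-\rho-\theta$. Put $b=u-\theta-\one$. By Lemma \ref{lem:N}(b), for $s$ and $t$ as in \eqref{eq:incr} we have
\[
\partial_j\phi(s)+\partial_j\phi(t)\geq\lambda_j(C+u-2\cdot\one)-2=\lambda_j(m)/2+\lambda_j(b)-2 .
\]
The left hand side is an integer and $\lambda_j(m)>0$. So it is enough to have $\lambda_j(b)\geq0$. In case (a), $b_j>0$ exactly when $u_j\geq2$, and $b_0=b_{r+1}=-1$. Thus Lemma \ref{lem:N}(d) provides the index. In case (b), $b\leq0$ and $b_j=0$, so $\lambda_j(b)\geq0$.

(c) For either function, $\partial_j\omega(s)>0$ implies $N_j(s-e_j)\geq1$. Hence, if both increments are positive, there are $\mathbf p,\mathbf p'\in\Z^2$ with $\nu_j(\mathbf p+\mathbf p')=C_j-1$ and $\nu_{j\pm1}(\mathbf p+\mathbf p')\geq C_{j\pm1}$. The point $\mathbf q=\mathbf p+\mathbf p'+(1,1)$ satisfies $\nu_j(2\mathbf q)=m_j$ and $\nu_{j\pm1}(2\mathbf q)>m_{j\pm1}$. So $2\mathbf q$ is an interior point of the $j$-th edge. Then $(\mathbf q,1)$, the midpoint of $(2\mathbf q,0)$ and $(0,0,2)$, contradicts \eqref{eq:QHS}.
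\end{proof}

\subsection{The proof of Proposition \ref{prop:main}}\,

Let $P\subset\R^{2r}$ be the union of the cubes whose vertices satisfy $s+t\geq C$. For $u\geq e$ let $P_u$ be the union of those whose vertices also satisfy $s+t\leq C+u$. It is a product of $r$ planar strips. The complex $S_n(\Psi)\cap P$ is finite, since $\Psi\leq n$ bounds $s$ and $t$ from above. Hence its subcomplex $S_n(\Phi)\cap P$ is finite too.

Below, $(\Omega,\omega)$ stands for either $(\Phi,\phi)$ or $(\Psi,h)$.

\smallskip
\emph{Step 1. The inclusion $S_n(\Phi)\cap P\subset S_n(\Psi)\cap P$ is an equivalence.}

Cover $S_n(\Psi)\cap P$ by the finitely many quadrants $\{s'\geq s,\ t'\geq t\}$ whose corner $(s,t)$ is one of its vertices. Every intersection $Q$ of these is again a quadrant contained in $P$. As $\Psi$ is increasing, $S_n(\Psi)\cap Q$ is contractible if $\Psi\leq n$ at the corner of $Q$, and it is empty otherwise. By Lemma \ref{lem:phi}(c), $S_n(\Phi)\cap Q$ is contractible or empty under exactly the same condition. The claim follows by Mayer--Vietoris induction.

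\smallskip
\emph{Step 2. The inclusion $S_n(\Omega)\cap P_e\subset S_n(\Omega)\cap P$ is an equivalence.}

For large $u$ we have $S_n(\Omega)\cap P\subset P_u$. So it is enough to show that the pair
\[
(S_n(\Omega)\cap P_u,\ S_n(\Omega)\cap P_{u-e_j})
\]
is acyclic for $u$ and $j$ as in Lemma \ref{lem:incr}(a).

Write the cubes as $\sigma\times\tau$, where $\tau$ lies in the $(s_j,t_j)$-plane. The relative chain complex is generated by those for which $\tau$ contains a \emph{top vertex} $(\alpha,\beta)$, that is, one with $\alpha+\beta=C_j+u_j$. Each $\tau$ contains at most one top vertex. A top vertex lies in four cells of the strip: itself, the edges towards $(\alpha-1,\beta)$ and $(\alpha,\beta-1)$, and the square spanned by these edges. Here we use $u_j\geq2$.

Fix $\sigma$. It is the product of a cube $\sigma'$ in the remaining $s$-coordinates and a cube $\sigma''$ in the remaining $t$-coordinates. Let $A(\alpha)$ be the maximum of $\omega$ on the vertices of $\sigma'\times\{\alpha\}$, and define $B(\beta)$ similarly from $\sigma''$. The maximum of $\Omega$ on $\sigma\times\{(\alpha,\beta)\}$ is $A(\alpha)+B(\beta)-p_g$.

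Let $(\alpha,\beta)$ be a top vertex with $\sigma\times\{(\alpha,\beta)\}\subset S_n(\Omega)$. Apply \eqref{eq:incr} to points $s$ and $t$ such that $s-e_j$ realizes $A(\alpha-1)$ and $t-e_j$ realizes $B(\beta-1)$. We get
\[
\big(A(\alpha)-A(\alpha-1)\big)+\big(B(\beta)-B(\beta-1)\big)\geq-1 .
\]
So one of the two differences is nonnegative. Hence $\sigma\times\tau\subset S_n(\Omega)$ for at least one of the two edges $\tau$. If this holds for both edges, then it holds for the square as well: if, say, $A(\alpha-1)\leq A(\alpha)$, then the value at $(\alpha-1,\beta-1)$ is at most the value at $(\alpha,\beta-1)$.

Thus the cells over $\sigma$ containing this top vertex are either a vertex and an edge, or a vertex, two edges and a square. In both cases they form an acyclic complex. If we filter the relative chain complex by $\dim\sigma$, then the graded pieces are direct sums of such complexes. This proves the claim.

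\smallskip
\emph{Step 3. The inclusion $S_n(\bchi)\subset S_n(w')$ is an equivalence.}

The complex $P_e$ is a product of $r$ zigzag lines. We identify it with $\R^r$ via \eqref{eq:st}. In an odd direction the vertices of the zigzag become the integers. In an even direction the lower vertices become the integers, and the upper ones, where $s_j+t_j=C_j+1$, become the midpoints of the unit edges. So $P_e$ is $\R^r$ with its even directions subdivided. We erase these subdivisions one direction at a time.

Let $K$ and $K'$ be the sublevel complexes of $\Omega$ before and after erasing the subdivision in the even direction $j$. By Lemma \ref{lem:incr}(c), the weight of a midpoint is at most the larger of the weights of its two neighbours. Hence $K'\subset K$.

Fix a cell $\sigma$ in the other directions and a unit edge in direction $j$. Let $M_-$, $M_0$ and $M_+$ be the maxima of $\Omega$ on the product of $\sigma$ with the left endpoint, the midpoint and the right endpoint. Using vertices which realize $M_\pm$, we get
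\[
M_0-M_-\geq\partial_j\omega(s),\qquad M_0-M_+\geq\partial_j\omega(t)
\]
for some vertices $(s,t')$ and $(s',t)$ of $\sigma\times\{\text{midpoint}\}$. In each coordinate plane, the vertices of a cell are all dominated by a single vertex of the zigzag. So $s+t\leq C+e$, and Lemma \ref{lem:incr}(b) gives $M_0\geq\min\{M_-,M_+\}$.

Therefore the cells of $K$ not contained in $K'$ come in pairs, $\sigma\times\{\text{midpoint}\}$ and $\sigma\times\{\text{half-edge}\}$. As in Step 2, the pair $(K,K')$ is acyclic.

After all the subdivisions are erased, the two complexes are $S_n(\bchi)$ and $S_n(w')$. So the claim follows from Steps 1 and 2.

\smallskip
\emph{Step 4. The inclusion $S_n^+(\bchi)\subset S_n(\bchi)$ is an equivalence.}

The complex $S_n(\bchi)$ is finite, so it lies in a quadrant $\{\ell'\geq\ell\}$ with $\ell\leq0$. Assume that $\ell\neq0$, and put $b=(d_j\ell_j)_j\in\Z^r$. Lemma \ref{lem:N}(d), applied to $-b$, gives an index $j$ with $\ell_j<0$ and $\lambda_j(b)<0$.

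Let $\ell'\geq\ell$ with $\ell'_j=\ell_j$. Then $\bchi(\ell'+e_j)-\bchi(\ell')$ is the sum of the numbers $N_j(s^i(\ell'))$ over those $i\in\{0,1\}$ for which $(b_j-im_j)/2$ is an integer. For such an $i$ we have $s^i(\ell')\geq(b-im)/2$, with equality at $j$. Hence
\[
N_j(s^i(\ell'))\leq1+\lambda_j(b-im)/2<1 .
\]
By Lemma \ref{lem:retract} we may replace $\ell$ by $\ell+e_j$. Repeating this, we reach $\ell=0$. \qed

\subsection{The proof of Theorem \ref{th:double}}\,

The form $dx\wedge dy$ is holomorphic on $\tX$, so $z\in\cF(Z_K)$. Hence Proposition \ref{prop:weights}(a) and \eqref{eq:eigen} give
\[
\cO_{X,o}/\cF(Z_K)=\C\{x,y\}/J .
\]
The function $w'$ is the weight function \eqref{eq:symweight} associated with the restrictions of the $v_j$ to $\C\{x,y\}$ and with $c$. The corresponding ideal $I(c)$ is $J$, and the CDP holds by Proposition \ref{prop:weights}(a). By Theorem \ref{th:indep} there are abstract isomorphisms
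\begin{equation}\label{eq:abstract}
H_q(S_n^+(w_{an}),\Z)\cong H_q(S_n(w'),\Z).
\end{equation}

Since $w_{an}\geq w'\circ\pr$, we have maps
\[
S_n^+(\chi)\subset S_n^+(w_{an})\xrightarrow{\ \pr\ }S_n(w').
\]
Their composition factors through $S_n^+(\bchi)$, so it is an equivalence by Theorem \ref{th:red} and Proposition \ref{prop:main}. Thus $\fH_*$ is split injective in every bidegree. By \eqref{eq:abstract}, its source and target in that bidegree are isomorphic finitely generated abelian groups. Hence its cokernel is zero. \qed

\begin{example}\label{ex:H1}
Take $z^2=x^{13}+x^5y^4+y^{11}$. Here $m=(55,13)$, so \eqref{eq:QHS} holds. One finds $J=(x^4,x^2y,xy^2,y^4)$. The lattice homology of this ideal is computed in \cite[subsections 7.5 and 10.1]{NS}. It gives $\min\chi=-2$ and $\bH_{top,1}\cong\bH_{an,1}\cong\Z^2$. In particular, the graph is not almost rational.
\end{example}

\section{Counterexamples for every exponent $a\geq3$}\label{s:triple}

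\subsection{A basin which is missed by the topological weight function}\,

\begin{theorem}\label{th:triple}
Let $a\geq3$ and $g=y^{7a-1}+x^{4a-1}y^{3a}+x^{10a-1}$. Then $X=\{z^a=g\}$ is a Newton nondegenerate splice quotient with rational homology sphere link. The morphism $\fH_0$ is not surjective, and $\bH_{top,0}\not\cong\bH_{an,0}$.
\end{theorem}

\begin{proof}
The Newton polygon has two edges, each supporting a binomial. So $g$ and $z^a-g$ are nondegenerate. We have
\[
\nu_1=(1,1),\quad\nu_2=(1,2),\quad m=(7a-1,10a-1),\quad d_1=d_2=1 .
\]
Since $m_j$ is prime to $a$, the equation $a\nu_j(\mathbf p)+im_j=am_j$ has no positive integral solution. So \eqref{eq:QHS} holds.

The surface $Y$ is smooth. The singular points of $X'$ lie over $E_1\cap E_2$ and over the intersections of the $E_j$ with the branches of $g$. The first one gives a string joining $F_1$ and $F_2$. Each of the others gives a single $(-a)$-curve, and these curves are all the leaves of the graph. The equation of the corresponding branch of $g$ is an end-curve function for that leaf. A singularity with rational homology sphere link which has an end-curve function at every leaf is a splice quotient, by the End Curve Theorem \cite{NW3}.

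Write $v=(v_1,v_2)$. Then $v(x)=(a,a)$, $v(y)=(a,2a)$, $v(z)=m$, and
\[
c=(a-1)m+(1-2a,1-3a).
\]
Put $\ell=(7a-1,7a)$. One checks that
\[
\ell=v(z+x^7),\qquad c-\ell=v\big(z^{a-3}(z+y^5)\big).
\]
Hence $\bh(\ell+e_j)>\bh(\ell)$ and $\bh(c-\ell+e_j)>\bh(c-\ell)$ for $j=1,2$. The CDP holds for $\bF$ by Proposition \ref{prop:weights}(a). So $\bh(c-\ell-e_j)=\bh(c-\ell)$ and $\bh(\ell-e_j)=\bh(\ell)$. Thus $\bw(\ell\pm e_j)>\bw(\ell)$, that is, $\ell$ is an isolated point of $S_n(\bw)$ for $n=\bw(\ell)$.

By Proposition \ref{prop:weights}(c) there is a cycle $l$ over $\ell$ with $w_{an}(l)=n$. Its component $B$ in $S_n^+(w_{an})$ is mapped by $\pr$ to $\ell$. So $w_{an}\geq n$ on $B$, and $B$ is a basin of level $n$. By Theorem \ref{th:red}, $\chi\geq\bchi(\ell)$ on $B$. In view of Proposition \ref{prop:basin}, it remains to show that $\bchi(\ell)>\bw(\ell)$.

Put $s^i=s^i(\ell)$. By Proposition \ref{prop:weights}(b) and \eqref{eq:dual},
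\[
\bchi(\ell)-\bw(\ell)=\sum_{i=0}^{a-1}\Big(\phi(s^i)-h(s^i)-h\big((s^i)^*\big)\Big).
\]
In our case $s^*=(-1,-2)-s$, $N_1(s)=1+2s_1-s_2$ and $N_2(s)=1+s_2-s_1$. As $\phi(0)=0$, we get
\[
\phi(s)=\tfrac12s_1(s_1+1)+\tfrac12(s_2-s_1)(s_2-s_1+1).
\]
We evaluate the summands by Lemma \ref{lem:phi}, using that $h(s)=0$ for $s\leq0$.
\begin{itemize}
\item For $i=0$ we have $s^0=(7,7)$. Here $N_1=8$, $N_2=1$ and $(s^0)^*\leq0$. The summand is $0$.
\item For $i=1$ we have $s^1=(0,-2)$ and $(s^1)^*=(-1,0)$. The summand is $\phi(0,-2)=1$.
\item For $2\leq i\leq a-1$ we have $s^i=(8-7i,8-10i)\leq0$ and $(s^i)^*=(7i-9,10i-10)$. At the latter point $N_1=4i-7\geq1$ and $N_2=3i$. The summand is $0$.
\end{itemize}
Hence $\bchi(\ell)=n+1$.
\end{proof}

\begin{example}
For $a=3$ the equation is $z^3=y^{20}+x^{11}y^9+x^{29}$, and $p_g=111$. The graph has two nodes, with self-intersections $-5$ and $-4$, joined by a string of two $(-2)$-curves. They carry $11$ and $9$ leaves, respectively, all of self-intersection $-3$. At $\ell=(20,21)$ the weights are $\bw(\ell)=-53$ and $\bchi(\ell)=-52$.
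\end{example}

\section{Double points with integral homology sphere link}\label{s:ZHS}

\subsection{The family and its canonical resolution}\,

In this section $k\geq1$, $p=2k+1$, $q=2p+1$, and
\[
X=\{z^2=g\},\qquad g=(y^p-x^q)^3+x^{12p+22}y .
\]

\begin{theorem}\label{th:ZHS}
The germ $g$ is irreducible, $X$ is of splice type, and its link is an integral homology sphere. Moreover,
\[
\min\chi=-3k(3k+1)/2,\qquad\min w_{an}=-k(5k+2).
\]
In particular, $\fH_0$ is not surjective and $\bH_{top,0}\not\cong\bH_{an,0}$.
\end{theorem}

We use Horikawa's canonical resolution \cite{Hor}. The value of $\min\chi$ could also be deduced from Tomari's work on the arithmetic genus of double points \cite{Tom}; we compute it directly.

Give $x$ and $y$ the weights $p$ and $q$. Then $x^{12p+22}y$ has weight
\[
q'=12p^2+24p+1=3pq+3T+1,\qquad\text{where }T=2p^2+7p .
\]
The minimal embedded resolution of $y^p-x^q$ consists of $p+2$ blow-ups, at points of multiplicity $p,p,1,\ldots,1$. The multiplicities of $g$ at these points are three times as large. After these blow-ups the strict transform of $g$ meets the exceptional divisor at a single point. Its local equation there is $\eta^3+\tau^{3T+1}\cdot(\text{unit})$, where $\tau=0$ is the last exceptional curve.

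Thus $g$ is irreducible, and its knot is the $(3,q')$-cable of the $(p,q)$ torus knot. All four integers are odd, so its Alexander polynomial takes the value $\pm1$ at $-1$. Hence the link of $X$ is an integral homology sphere. The equations
\[
y^p-x^q=u,\qquad z^2=u^3+x^{12p+22}y
\]
are splice diagram equations \cite{NW2} for the two-node diagram with weights $(p,q,2)$ and $(q',3,2)$, where $2$ and $q'$ are on the connecting edge.

Blow up the singular point of the strict transform $T$ more times, and call the resulting surface $Y$. It has $N=2p^2+8p+2$ exceptional curves $E_1,\ldots,E_N$, numbered in order of appearance. The strict transform is now smooth and meets only $E_N$.

Let $\varepsilon_i$ be the total transform of the $i$-th exceptional curve, so that $(\varepsilon_i,\varepsilon_j)=-\delta_{ij}$. Then
\[
E_2=\varepsilon_2-\varepsilon_3-\cdots-\varepsilon_{p+2},\qquad E_N=\varepsilon_N,\qquad E_j=\varepsilon_j-\varepsilon_{j+1}\ \text{ otherwise.}
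\]
The coefficients of $E_1$ and $E_2$ in $\sum\sigma_i\varepsilon_i$ are $\sigma_1$ and $\sigma_1+\sigma_2$. For $j\geq3$ the coefficient of $E_j$ is
\begin{equation}\label{eq:coef}
\min\{j-2,p\}\cdot(\sigma_1+\sigma_2)+\sigma_3+\cdots+\sigma_j .
\end{equation}

The exceptional part of the divisor of $g$ is $m=3p(\varepsilon_1+\varepsilon_2)+3\sum_{i\geq3}\varepsilon_i$. By \eqref{eq:coef}, its $E_j$-coefficient has the parity of $j$. The curves $E_j$ with $j$ odd are disjoint from each other and from the strict transform. So the normalized double cover $\pi:\widehat X\to Y$ is a resolution of $X$. Each $\pi^{-1}(E_j)$ is irreducible, since for $j$ even $E_j$ meets the branch curve $E_{j-1}$ transversally.

The form $dx\wedge dy/z$ has divisor $\pi^*\big(\sum_i\varepsilon_i+\frac12\sum_{j\text{ odd}}E_j-\frac12m\big)$. Hence, on $\widehat X$,
\begin{equation}\label{eq:C}
Z_K=\pi^*C,\qquad C=3k\,\varepsilon_1+(3k+1)\varepsilon_2+\varepsilon_4+\varepsilon_6+\cdots+\varepsilon_N .
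\end{equation}
We fix a good resolution $\tX$ obtained from $\widehat X$ by further blow-ups.

\subsection{The topological minimum}\,

Under a blow-up with new curve $E'$, the value of $\chi$ on the pullback of $l$ plus $tE'$ is $\chi(l)+t(t+1)/2$. So we may minimize $\chi$ on $\widehat X$.

The cycles of $\widehat X$ are the $\pi^*\sum\sigma_i\varepsilon_i$, where in each pair $(\sigma_{2i-1},\sigma_{2i})$ either both entries lie in $\Z$ or both lie in $\frac12+\Z$. By \eqref{eq:C}, the pairs of coordinates of $C$ have the form $(b,b+1)$, with $b=3k$ in the first pair and $b=0$ in all the others. The function $\chi$ is the sum over the pairs $(\sigma,\sigma')$ of
\[
\sigma(\sigma-b)+\sigma'(\sigma'-b-1)=\Big(\sigma-\frac b2\Big)^2+\Big(\sigma'-\frac{b+1}2\Big)^2-\frac{b^2+(b+1)^2}4 .
\]
One of the two squared numbers lies in $\Z$ and the other in $\frac12+\Z$. So the minimum of this expression is $-b(b+1)/2$. It is attained at the nonnegative integers $\sigma=\lfloor b/2\rfloor$ and $\sigma'=\lfloor(b+1)/2\rfloor$. Hence $\min\chi=-3k(3k+1)/2$, and it is attained at an effective cycle.

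\subsection{The analytic minimum}\,

Let $D=\sum\sigma_i\varepsilon_i$ be an effective integral cycle of $Y$. Since $H^1(\cO_Y)=0$, Riemann--Roch gives
\begin{equation}\label{eq:colength}
\dim\C\{x,y\}/H^0(\cO_Y(-D))=\textstyle\sum_i\sigma_i(\sigma_i+1)/2-h^1(\cO_Y(-D)).
\end{equation}
The sheaf $\cO_Y(-C)$ is a direct summand of $\pi_*\Omega^2_{\widehat X}$. So $h^1(\cO_Y(-C))=0$ by Grauert--Riemenschneider vanishing. As $z\in\cF(Z_K)$, we obtain
\[
p_g=\dim\C\{x,y\}/H^0(\cO_Y(-C))=(3k+1)^2+p^2+4p .
\]

\emph{The upper bound.} Put $A=p(\varepsilon_1+\varepsilon_2)+\varepsilon_3+\cdots+\varepsilon_{p+2}$. The coefficients of $E_1$ and $E_2$ in $2A-C$ are $k+2$ and $p+2$. For $j\geq3$, by \eqref{eq:coef}, the coefficient of $E_j$ is
\[
\min\{j-2,p\}\cdot(p+4)-\lfloor(j-2)/2\rfloor .
\]
This is nonnegative, because $(N-2)/2=p(p+4)$. So $C\leq2A$.

Let $l$ be the pullback of $A$ to $\tX$. The anticanonical cycle of $\tX$ is at most the pullback of that of $\widehat X$, hence $Z_K-l\leq l$. Moreover, $z\in\cF(l)$, since $A\leq m/2$. So \eqref{eq:colength} gives
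\[
\hh(Z_K-l)\leq\hh(l)\leq p^2+2p .
\]
Therefore $w_{an}(l)\leq2(p^2+2p)-p_g$.

\emph{The lower bound.} Let $F$ be the curve over $E_N$. By \eqref{eq:coef}, $\mathrm{ord}_Fx=p$ and $\mathrm{ord}_Fy=q$, while the $F$-coefficient of $Z_K$ is
\[
p(6k+1)+p^2+4p=2pq .
\]
The semigroup $\langle p,q\rangle$ has $\delta=p(p-1)$ gaps. Monomials with distinct orders smaller than $l_F$ are linearly independent modulo $\cF(l)$. Hence $\hh(l)\geq l_F-\delta$ for every $l\in L$. Applying this to $l$ and to $Z_K-l$, we get
\[
w_{an}(l)\geq2pq-2\delta-p_g=2(p^2+2p)-p_g\qquad\text{for all }l\geq0.
\]

The two bounds agree, so $\min w_{an}=p^2-(3k+1)^2=-k(5k+2)$. For $n=\min w_{an}$ the space $S_n^+(w_{an})$ is nonempty, while $S_n^+(\chi)$ is empty. This completes the proof of Theorem \ref{th:ZHS}. \qed

\begin{example}
The first member of the family is $z^2=(y^3-x^7)^3+x^{58}y$. Both lattice homologies have Euler characteristic $p_g=37$, but $\min\chi=-6$ and $\min w_{an}=-7$.
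\end{example}

\subsection{Further questions, open problems}\,

All our results concern the canonical spin$^c$-structure. We do not determine the full class of singularities for which $\fH_*$ is an isomorphism.

\begin{problem}
Characterize, in terms of the splice diagram, the singularities of splice type for which $\fH_*$ is an isomorphism.
\end{problem}

The proof of Theorem \ref{th:triple} uses a local minimum of the weight function, and it says nothing about the global minimum.

\begin{question}
Is $\min\chi=\min w_{an}$ for every Newton nondegenerate hypersurface with rational homology sphere link?
\end{question}

\end{document}
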